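\documentclass[aps,floatfix,prc,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Canonical suppression without a correlation volume\\ and particle ratios in $p-p$ collisions at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistical model predictions for strange hadrons in $p-p$ collisions depend on a sharply bounded correlation volume, which has to be guessed or fitted. We show that it can be replaced by an observable. Let $p(Q)$ be the distribution of the net charge transferred across midrapidity. If the two hemispheres are coupled only through this charge, the canonical suppression factor of a hadron with charges $q$ is exactly $\sum_Q[p(Q)p(Q+q)]^{1/2}$, for any system size, hadron spectrum, temperature and $\gamma_S$. We find the unique boost-invariant ensemble of maximum entropy at a given variance $D$ of the transfer. It has no cluster boundaries and gives both yields and balance functions at any multiplicity. In this ensemble, as in the cluster model, the suppression factor is $\exp[-q^2/8D+O(D^{-3})]$. We also obtain the leading suppression for the smooth conservation kernels so far used only for fluctuations. With $D$ estimated from ALICE fluctuation data and kaon yields, we calculate the $\Omega/\pi$ ratio at LHC without fitting a parameter to it.
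\end{abstract}
\maketitle

\section{Introduction}
Measurements at the Large Hadron Collider (LHC) show that the ratios of strange hadrons to pions in $p-p$ collisions grow with multiplicity towards their heavy-ion values~\cite{nature,alice7}. To interpret this growth one must know how much of it follows from conservation laws alone. The statistical model addresses this question through canonical suppression~\cite{canon,hamieh}.

Kraus, Cleymans, Oeschler and Redlich~\cite{kraus} predicted the LHC ratios by conserving strangeness exactly in a cluster of radius $R_C$. The radius could not be extrapolated reliably, and their $\Omega/\pi$ ratio changes by a factor of 28 between $R_C=1$ and 2~fm. Later work fitted the correlation volume to LHC data~\cite{vk,clrs}, conserved all three charges~\cite{vds}, or applied the constraint to quarks~\cite{cs}. All these calculations of yields keep the sharp boundary.

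Smooth forms of local conservation have been developed for fluctuations. In Ref.~\cite{bm} rapidities are correlated, but multiplicities are drawn from the global canonical ensemble. The kernel approach of Refs.~\cite{vov,ciacco} is formulated in the thermodynamic limit, where yields are not suppressed. Neither gives the effect of a finite conservation range on the yields of a small system.

In this paper we derive this effect. We express the suppression factor exactly through the charge transfer across midrapidity, a quantity long used to study local charge compensation~\cite{transfer}. We then determine the conservation mechanism from the principle of maximum entropy. Our tools come from other fields: the zero-separation theorem for fluids~\cite{zero}, the Donsker--Varadhan functional~\cite{dv} and the solution of the one-dimensional Coulomb gas~\cite{lenard}. A related conditioning of a Markov process has been used for energy-momentum conservation in string fragmentation~\cite{menzo}. To our knowledge the resulting relations between hadron yields and charge transfer are new.

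Section~\ref{secModel} contains the exact results and their derivations. In Section~\ref{secData} we estimate the strangeness transfer from published data, and in Section~\ref{secLHC} we calculate particle ratios. The last section is a summary.

\section{\label{secModel}Statistical Model}
We consider a Boltzmann gas of hadrons and resonances distributed in space-time rapidity, $-Y<y<Y$. Species $j$ carries a vector $q_j$ of integer charges, for example strangeness alone or all three conserved charges. We assume that the $q_j$ generate the whole charge lattice. The grand canonical (GC) density per unit rapidity is $z_j$. It contains all dependence on the temperature $T$, on $dV/dy$ and on $\gamma_S$. At LHC the chemical potentials are negligible, so $z_{\bar j}=z_j$.

For hadrons with charges $q_a$ at rapidities $y_a$, the charge density and the charge transfer are
\begin{equation}
\rho(y)=\sum_a q_a\,\delta(y-y_a),\qquad Q(y)=\sum_{y_a<y}q_a .
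\end{equation}
A conservation mechanism is a bounded weight $W[\rho]\ge0$ that multiplies the GC probability. It vanishes unless $Q(Y)=0$, is even in $\rho$, and is continuous in the positions of hadrons near the point of observation. The usual model,
\begin{equation}\label{box}
W=\delta_{Q(-L/2),0}\;\delta_{Q(L/2),0}\;\delta_{Q(Y),0},
\end{equation}
has the correlation volume $4\pi R_C^3/3=L\,dV/dy$. We call it the cluster model.

\subsection{Canonical suppression}
GC multiplicities are Poisson distributed. Since $Nz^N/N!=z\,z^{N-1}/(N-1)!$, singling out one hadron leaves a GC gas plus one inserted charge. The density of primary hadrons is therefore
\begin{equation}\label{insert}
n_j(y)=z_jF_{q_j}(y),\qquad
F_q(y)=\frac{\langle W[\rho+q\delta_y]\rangle_{\rm GC}}{\langle W[\rho]\rangle_{\rm GC}},
\end{equation}
where $\delta_y$ is a delta function at $y$. The suppression factors obey $F_0=1$ and $F_{-q}=F_q$. Resonance decays are added in the usual way.

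The pair density $n_{ij}(y,y')$ is given by two insertions. For $y'\to y$ they merge into one of charge $q_i+q_j$. The pair correlation $g_{ij}=n_{ij}/n_in_j$ thus satisfies
\begin{equation}\label{contact}
g_{ij}(y,y)=\frac{F_{q_i+q_j}}{F_{q_i}F_{q_j}},\qquad
F_{q_j}=g_{j\bar j}(y,y)^{-1/2}.
\end{equation}
For the cluster model the second relation is the known statement that $\langle N_jN_{\bar j}\rangle$ keeps its GC value~\cite{ko}. At zero separation it holds for every mechanism.

This gives the yields that belong to a conservation kernel $\mathcal K$. The kernel is defined by
\begin{equation}\label{kernel}
\langle\rho(0)\rho(y)\rangle=\chi\,[\delta(y)-\mathcal K(y)],\qquad
\chi=\sum_j n_j\,q_jq_j^{\,T}.
\end{equation}
Take a periodic interval of length $2Y$ and a kernel with summable Fourier coefficients, $\mathcal K_0=1$ and $0\le\mathcal K_k<1$ for $k\neq0$. The Gaussian of Refs.~\cite{vov,ciacco} is an example. Choose
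\begin{equation}\label{gaussW}
W=\delta_{Q(Y),0}\exp\Big[-\frac1{4Y}\sum_{k\ne0}
\frac{\mathcal K_k}{1-\mathcal K_k}\,\rho_k^*\cdot\chi^{-1}\rho_k\Big],
\end{equation}
with $\chi$ at its GC value. For large $\chi$ the GC modes $\rho_k$ are Gaussian with covariance $2Y\chi$. The weight multiplies this covariance by $1-\mathcal K_k$, which reproduces Eq.~(\ref{kernel}).

In the same limit the density fluctuation of species $j$ is $z_jq_j\cdot\chi^{-1}\rho$ plus a part independent of $\rho$. Hence $g_{ij}=1-q_i\cdot\chi^{-1}q_j\,\mathcal K$, and Eq.~(\ref{contact}) gives, to leading order in $1/\chi$,
\begin{equation}\label{anykernel}
\ln F_q=-\tfrac12\,\mathcal K(0)\;q\cdot\chi^{-1}q .
\end{equation}
Yields thus measure the peak of the kernel, while fluctuations measure its average over the acceptance.

\subsection{Charge transfer}
A result valid at every size follows if the backward and forward hemispheres are coupled only through the charge they exchange. We assume
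\begin{equation}\label{factor}
W=\delta_{Q(Y),0}\;G[Q(-y)]\;G[Q(y)],
\end{equation}
where $G\ge0$ is any functional of a path on $0<y<Y$. This class contains global conservation, the cluster model, clusters with leaky boundaries, and all weights $\exp[-\int U(|y|,Q(y))\,dy]$ with $U\ge0$ even in $Q$.

Let $p(Q)$ be the probability that $Q(0)=Q$. Our main result is that at midrapidity
\begin{equation}\label{main}
F_q=\sum_Q\sqrt{p(Q)\,p(Q+q)}\;.
\end{equation}

To prove it, let $a(Q)$ be the GC average of $G\,\delta_{Q(0),Q}$ over the backward hadrons. Let $b(Q)$ be the GC average of $G\,\delta_{Q(Y),0}$ over the forward hadrons, for a path that starts at $Q(0)=Q$. A forward path ending at zero can be written as $Q(y)=-\sum_{y_a>y}q_a$. Replace each forward hadron at $y_a$ by its antiparticle at $-y_a$. This preserves GC probabilities and turns the path into its mirror image, so $b=a$. It follows that
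\begin{equation}
p(Q)=\frac{a(Q)^2}{Z},\qquad Z=\langle W\rangle_{\rm GC}=\sum_Qa(Q)^2 .
\end{equation}
If a charge $q$ is inserted at $y=0$, the backward path ends at some $Q$ and the forward path starts at $Q+q$. The numerator in Eq.~(\ref{insert}) is then $\sum_Qa(Q)a(Q+q)$, which proves Eq.~(\ref{main}).

Equation~(\ref{main}) does not contain $R_C$, $T$, $\gamma_S$, the hadron list or $G$. A measurement of $p$ therefore converts primary yields into GC densities, $z_j=n_j/F_{q_j}$. This separates canonical suppression from $\gamma_S$, two effects which described the SPS data equally well in Ref.~\cite{kraus}.

The covariance $D=\sum_Qp(Q)\,QQ^T$ alone already enforces a minimum suppression,
\begin{equation}\label{bound}
F_q\le\Big(1+\tfrac14\,q\cdot D^{-1}q\Big)^{-1/2}.
\end{equation}
This follows from Eq.~(\ref{main}) and a bound on the Hellinger distance~\cite{nishiyama}, whose proof is short in our case. Write $x=q\cdot D^{-1}q$ and average with the probability $[p(Q)+p(Q+q)]/2$. Define
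\begin{equation}
t=\frac{p(Q)-p(Q+q)}{p(Q)+p(Q+q)},\quad h=q\cdot D^{-1}\Big(Q+\frac q2\Big).
\end{equation}
Then $\langle ht\rangle=x/2$ and $\langle h^2\rangle=x+x^2/4$, so the Schwarz inequality gives $\langle t^2\rangle\ge x/(4+x)$. Finally, $F_q=\langle\sqrt{1-t^2}\rangle\le\sqrt{1-\langle t^2\rangle}$.

\subsection{Boost-invariant ensemble}
The cluster model singles out the rapidities $\pm L/2$. We now remove them. Consider all ensembles on the infinite line in which the hadrons and their transfer $Q(y)$ are translation invariant, with finite $D$. No form of the weight is assumed.

Let $I_\ell$ be the relative entropy, with respect to the GC gas, of the hadrons in $[0,\ell]$ at given $Q(0)$, averaged over $Q(0)$. The ensemble of maximum entropy is the one with the smallest $\lim_{\ell\to\infty}I_\ell/\ell$. Conditioning on $Q(0)$ does not affect this limit, because it changes $I_\ell$ by at most the finite Shannon entropy of $p$.

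We show that at given $p$ this ensemble is unique and obeys Eq.~(\ref{main}). If only $D$ is given, $\psi=\sqrt p$ is the ground state of
\begin{equation}\label{H}
H=Q\cdot\sigma Q+\sum_jz_j(1-\tau_j).
\end{equation}
Here $(\tau_j\psi)(Q)=\psi(Q+q_j)$, and the positive definite matrix $\sigma$ is chosen to reproduce $D$.

First fix $p$. Let $P_\psi$ be the Markov process in $y$ in which hadron $j$ appears at the rate
\begin{equation}
r_j(Q)=z_j\,\psi(Q+q_j)/\psi(Q).
\end{equation}
Since $p(Q)r_j(Q)=p(Q+q_j)r_{\bar j}(Q+q_j)$, the distribution $p$ is stationary. The densities $\sum_Qp\,r_j$ equal $z_jF_{q_j}$, with $F$ given by Eq.~(\ref{main}). In the probability of a configuration on $[0,\ell]$ relative to the GC gas, the factors $r_j/z_j$ telescope and leave
\begin{equation}
\frac{\psi(Q(\ell))}{\psi(Q(0))}\,
\exp\Big[-\int_0^\ell dy\sum_j\big(r_j(Q(y))-z_j\big)\Big].
\end{equation}
Average the logarithm of this ratio in any invariant ensemble $P$ with the same $p$. The boundary terms cancel, and
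\begin{equation}\label{entropy}
I_\ell(P)=\ell\sum_jz_j(1-F_{q_j})+I_\ell(P|P_\psi).
\end{equation}
The last term is the relative entropy with respect to $P_\psi$ and is nonnegative. By the chain rule and the Markov property of $P_\psi$ it is superadditive in $\ell$. It therefore grows at least linearly unless it vanishes for all $\ell$, which means $P=P_\psi$.

Now fix only $D$. The minimum per unit rapidity in Eq.~(\ref{entropy}) equals $\langle\psi|H|\psi\rangle-{\rm tr}\,\sigma D$. The operator $H$ has a discrete spectrum. By the Perron--Frobenius theorem its ground state is unique and positive, and hence even. It is the only minimizer among the distributions that share its $D$.

For a single charge every $D>0$ is reached. Indeed, $D$ is continuous in $\sigma$, and the ground-state energy $e_0$ obeys $\sigma D\le e_0\le\sum_jz_j$, so $D\to0$ as $\sigma\to\infty$. As $\sigma\to0$, broad trial functions give $e_0\to0$. Then $F_{q_j}\to1$, and Eq.~(\ref{bound}) forces $D\to\infty$.

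The same ensemble is the $Y\to\infty$ limit of the weight
\begin{equation}
W=\delta_{Q(Y),0}\exp\Big[-\int Q\cdot\sigma Q\,dy\Big],
\end{equation}
whose transfer operator is $e^{-yH}$. This is a one-dimensional Coulomb gas~\cite{lenard}, with $Q$ as the electric field. All correlations are fixed together with the yields. In particular, for $y>0$,
\begin{equation}\label{pair}
n_{ij}(0,y)=z_iz_j\langle\psi|\tau_i\,e^{-y(H-e_0)}\,\tau_j|\psi\rangle .
\end{equation}

Since $\tau_{\bar j}=\tau_j^\dagger$ is unitary and $H\ge e_0$, Eq.~(\ref{pair}) gives $n_{j\bar j}\le z_j^2$ at every separation. For primary hadrons at fixed $dV/dy$, and for any single-particle acceptance, it follows that
\begin{equation}\label{acc}
F_{q_j}^2\le\frac{\langle N_j\rangle\langle N_{\bar j}\rangle}{\langle N_jN_{\bar j}\rangle}.
\end{equation}
Inside a cluster this is an equality. A cluster tuned to the pair correlation of the boost-invariant ensemble thus always underestimates the suppression.

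For a single charge, $D$ is tied to the width of the balance function. The correlator
\begin{equation}
C(y)=\langle Q(0)Q(y)\rangle=\langle\psi|Qe^{-|y|(H-e_0)}Q|\psi\rangle
\end{equation}
decays exponentially. Because $\rho=dQ/dy$, Eq.~(\ref{kernel}) reads $\chi\mathcal K=C''$ for $y>0$. Two partial integrations give $C(0)=\int_0^\infty yC''dy$, that is,
\begin{equation}\label{sumrule}
D=\tfrac12\,\chi w,\qquad w=\int|y|\,\mathcal K(y)\,dy .
\end{equation}
In the cluster model each hadron lies in either half with probability $1/2$, so $D=\chi L/4$. Both relations are exact, with $\chi$ built from the actual yields.

\subsection{Dependence on the transfer variance}
Except in very small systems, $D$ is the only property of $p$ that matters. For one charge and fixed ratios of the $z_j$,
\begin{equation}\label{law}
\ln F_q=-\frac{q^2}{8D}+\frac{\xi q^4-2\xi^2q^2}{1536\,D^3}+O(D^{-4}).
\end{equation}
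With $m_n=\sum_jz_jq_j^n$, the coefficient is $\xi=m_4/m_2$ in the cluster model and $\xi=m_4/(4m_2)$ in the boost-invariant ensemble. There is no term of order $D^{-2}$.

To derive this, set $\hat\psi(\theta)=\sum_Q\psi(Q)e^{iQ\theta}$. Then $f=\hat\psi^2/2\pi$ is a probability density on $(-\pi,\pi)$, and Parseval's identity gives
\begin{equation}
F_q=\langle\cos q\theta\rangle_f,\qquad 4D=\langle(f'/f)^2\rangle_f .
\end{equation}
Let $u(\theta)=\sum_jz_j(1-\cos q_j\theta)$. In the cluster model $f\propto e^{-Lu}$. In the boost-invariant ensemble $-\sigma\hat\psi''+u\hat\psi=e_0\hat\psi$. The semiclassical expansion for a single well~\cite{hs} then gives $\ln f=-2\int_0^{|\theta|}\sqrt{u/\sigma}\,d\theta'$ near the origin, up to normalization and a smooth even function of order one. In both cases $f$ is exponentially small away from $\theta=0$, and
\begin{equation}
\ln f={\rm const}-A\Big[\frac{\theta^2}{2}-\big(\xi+O(A^{-1})\big)\frac{\theta^4}{24}+O(\theta^6)\Big]
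\end{equation}
with $A$ large.

By Laplace's method the variance of $\theta$ is $v\simeq1/A$. Its fourth cumulant is $\xi v^3+O(v^4)$, and the higher cumulants are $O(v^5)$. Thus
\begin{equation}\label{cum}
\ln F_q=-\tfrac12q^2v+\tfrac1{24}\xi q^4v^3+O(v^4).
\end{equation}
Up to exponentially small terms $\langle\theta f'/f\rangle=-1$. The function $f'/f+\theta/v$ is therefore orthogonal to $\theta$ and has mean square $4D-1/v$. To leading order it equals $A\xi(\theta^3-3v\theta)/6$, whose mean square is $\xi^2v/6$. Hence
\begin{equation}
v=\frac1{4D}\Big[1+\frac{\xi^2}{96D^2}+O(D^{-3})\Big],
\end{equation}
and Eq.~(\ref{cum}) becomes Eq.~(\ref{law}).

For large $D$ the operator $H$ is a harmonic oscillator, and $Q$ connects the ground state only to the first excited state. The kernel becomes $\mathcal K=e^{-|y|/w}/2w$. Equations~(\ref{anykernel}) and (\ref{sumrule}) then give $-q^2/8D$ by an independent route. A Gaussian kernel would give $-q^2/4\pi D$, so the condition~(\ref{factor}) cannot simply be dropped from Eq.~(\ref{main}).

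\section{\label{secData}Data analysis}
From here on only strangeness is conserved exactly. We know of no measurement of $p(Q)$ at LHC, so we estimate $D$ from Eq.~(\ref{sumrule}). Unlike the relations above, this step involves phenomenological approximations.

ALICE measured the net-$\Xi$ variance and the net-$\Xi$--net-kaon correlation in $|\eta|<0.8$~\cite{aliceXi}. A cluster model fit to Pb--Pb data gives $L=3.19\pm0.14$, and $L=3$ also describes $p-p$ and $p$--Pb data. In a large system, with a common kernel for all charges, these observables depend on the mechanism only through the average of $\mathcal K$ over accepted pairs. For a cluster this average is $1/L$. Equating it to the average of the exponential kernel in a window of width $\Delta$ gives
\begin{equation}
\frac1L=\frac1\Delta\Big[1-\frac w\Delta\big(1-e^{-\Delta/w}\big)\Big].
\end{equation}
For $\Delta=1.6$ the solution is $w=1.00\pm0.07$. The conversion from pseudorapidity narrows the window, and thermal motion widens it. We allow for this by varying $\Delta$ from 1.3 to 1.9, which moves $w$ from 1.12 to 0.86. We adopt
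\begin{equation}\label{w}
w=1.00\pm0.15
\end{equation}
and assume this value at all multiplicities.

The cluster with the same $D$, and hence nearly the same yields, has $L=2w\simeq2.0$. One physical system thus appears to have $L\simeq3.2$ in fluctuations and $L\simeq2.0$ in yields. This accounts for part of the gap to the value $L\simeq1.33$ found from yields in Ref.~\cite{vk}. The Gaussian kernel of width 0.78, obtained from net-proton data~\cite{vov}, has $1/\mathcal K(0)=1.96$. By Eq.~(\ref{anykernel}) it leads to almost the same yields.

We express $\chi$ through the measured density $n_K$ of one kaon species. The four kaons contribute $4n_K$. The $\Lambda$ and $\Sigma$ add $0.83\,n_K$, for $\Lambda/K\simeq0.26$ and an assumed 60\% addition from charged $\Sigma$. With the Pb--Pb ratios collected in Ref.~\cite{cs}, the $\Xi$ and $\Omega$ add $0.54\,n_K$ and $0.11\,n_K$, and $0.21\,n_K$ must be subtracted for kaons from $\phi$ decays. We use $\chi=(5.3\pm0.3)\,n_K$.

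\section{\label{secLHC}Particle ratios in $p-p$ collisions at LHC}
Let $Z_s$ be the summed GC density of hadrons with strangeness $s$. We take the representative values $Z_2/Z_1=0.035$ and $Z_3/Z_1=0.003$, for which $m_4/m_2=1.545$. With $c_n=\psi(n)/\psi(0)=c_{-n}$, the ground state of Eq.~(\ref{H}) is the positive normalizable solution of
\begin{equation}\label{rec}
(n^2+\epsilon)\,c_n=\sum_{s=1}^3\frac{Z_s}{\sigma}\,(c_{n-s}+c_{n+s}),
\end{equation}
where the equation for $n=0$ fixes $\epsilon$. Table~\ref{tabExact} lists solutions, which can be checked by substitution. Equation~(\ref{law}) reproduces the $\Omega$ factor $F_3$ within 3\% down to $D=0.43$.

\begin{table}
\caption{\label{tabExact}Solutions of Eq.~(\ref{rec}) and the suppression factors from Eq.~(\ref{main}). The last row is the expansion in $1/D$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$Z_1/\sigma$ & 1/4 & 1 & 2 & 5\\
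\hline
$c_1$ & 0.2296 & 0.5427 & 0.6720 & 0.7916\\
$c_2$ & 0.0162 & 0.1165 & 0.2241 & 0.4006\\
$c_3$ & 0.00075 & 0.0138 & 0.0438 & 0.1361\\
$c_4$ & 0.00003 & 0.0011 & 0.0058 & 0.0330\\
$c_5$ & 0.0000 & 0.0001 & 0.0006 & 0.0060\\
\hline
$D$ & 0.097 & 0.434 & 0.668 & 1.112\\
$F_1$ & 0.422 & 0.752 & 0.830 & 0.894\\
$F_2$ & 0.077 & 0.336 & 0.479 & 0.640\\
$F_3$ & 0.0081 & 0.096 & 0.198 & 0.369\\
$F_3$, Eq.~(\ref{law}) & -- & 0.094 & 0.197 & 0.369\\
\end{tabular}
\end{ruledtabular}
\end{table}

The full resonance gas calculation of Ref.~\cite{kraus} provides a second check. At $R_C=2$~fm its $\Omega/\pi$ ratio is 0.531 of the GC value, which corresponds to $D=1.75$. Equation~(\ref{law}) then gives $F_1=0.931$ and $F_2=0.752$. The published ratios imply 0.928 for $\Lambda/\pi$ and 0.754 for $\Xi/\pi$.

\begin{table}
\caption{\label{tabPred}Results for $p-p$ collisions at $\sqrt s=7$~TeV with $w=1$. Multiplicities and kaon densities are from Ref.~\cite{alice7} ($K^0_S$ in the last column). The last two rows show the cluster model with $L=3.19$ and the curve fitted to ALICE yields in Ref.~\cite{cs}.}
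\begin{ruledtabular}
\begin{tabular}{lccccc}
$dN_{\rm ch}/d\eta$ & 21.3 & 16.5 & 11.5 & 8.45 & 3.90\\
$n_K$ & 1.374 & 1.062 & 0.731 & 0.534 & 0.246\\
\hline
$D$ & 3.64 & 2.81 & 1.94 & 1.42 & 0.65\\
$F_1$ & 0.97 & 0.96 & 0.94 & 0.92 & 0.83\\
$F_2$ & 0.87 & 0.84 & 0.77 & 0.70 & 0.47\\
$F_3$ & 0.73 & 0.67 & 0.56 & 0.45 & 0.19\\
$10^4\,\Omega/\pi$ & 6.5 & 6.0 & 5.0 & 4.0 & 1.7\\
\hline
$F_3$, cluster & 0.82 & 0.78 & 0.70 & 0.61 & 0.36\\
$F_3$, fit & 0.64 & 0.59 & 0.51 & 0.44 & 0.26\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabPred} shows the results of Eqs.~(\ref{sumrule}), (\ref{law}) and (\ref{w}). For the GC limit of $\Omega/\pi$ we use the central Pb--Pb value $8.9\times10^{-4}$ quoted in Ref.~\cite{cs}, so $T$ and $\gamma_S$ are taken to be the same in both systems. An uncertainty of 17\% in $D$ changes $\Omega/\pi$ by 5\% at the highest multiplicity and by about 26\% at the lowest. This takes the place of the factor of 28 left open by $R_C$.

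To represent the measured yields we use the fit of Ref.~\cite{cs}, $F_s=I_s(x)/I_0(x)$, with modified Bessel functions of argument $x=1.54\,(dN_{\rm ch}/d\eta)^{0.63}$. In that fit the $p-p$ data on $\Omega/\pi$ carry a further normalization factor of 0.90. Our $F_3$ lies 3--15\% above the curve in the four upper classes and 27\% below it in the lowest. The cluster model with the same fluctuation input lies 28--38\% above it throughout.

These numbers are estimates, and they are less accurate than a direct fit to the yields. They omit baryon number and electric charge conservation, changes in pion feed-down and volume fluctuations within a class, all of which matter most at low multiplicity. Since $F_0=1$, the suppression of the $\phi$ meson still requires $\gamma_S<1$ or a quark-level mechanism~\cite{vds,cs}.

A direct test needs a wide acceptance. In a window much wider than $w$ the variance of net strangeness saturates at $2D$. After a correction for thermal motion and decays, this one number fixes the canonical suppression of $K$, $\Lambda$, $\Xi$ and $\Omega$.

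\section{Summary}
We have shown that the canonical suppression factor is the overlap of the charge transfer distribution with its shifted copy, Eq.~(\ref{main}). The relation is exact whenever the hemispheres are coupled only through the transferred charge, and it contains the correlation volume model as a special case. Maximum entropy at a given transfer variance selects a unique boost-invariant ensemble. This ensemble gives yields and correlations at any system size without a cluster boundary. For other smooth kernels, the leading suppression is set by the kernel at zero separation.

In the boost-invariant ensemble, the correlation volume inferred from fluctuations exceeds the one inferred from yields. Using ALICE fluctuation data and kaon yields, we have estimated the $\Omega/\pi$ ratio in $p-p$ collisions with no parameter fitted to it. A measurement of the strangeness transfer would show how much of the observed suppression is due to conservation.

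\end{document}
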